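# Swap or glue: an elementary proof of the parity theorem for descent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebikin, Ehrenborg, Pylyavskyy and Readdy proved that the proportion of descent classes of $\mathfrak S_n$ having odd size depends only on the number of 1's in the binary expansion of $n$. We prove this from the definitions with a single pairing argument. The only outside fact used is the existence and uniqueness of binary expansions.

## 1. The theorem and its known proofs

Write $[m]=\{1,\dots,m\}$. For $n\ge1$ and $S\subseteq[n-1]$, let $\beta_n(S)$ be the number of permutations $\pi\in\mathfrak S_n$ whose descent set $\{t:\pi_t>\pi_{t+1}\}$ equals $S$. Put

$$\rho(n)=\frac{\#\{S\subseteq[n-1]:\ \beta_n(S)\text{ is odd}\}}{2^{n-1}}.$$

**Theorem** (Chebikin, Ehrenborg, Pylyavskyy and Readdy [1, Theorem 2.1]). *The proportion $\rho(n)$ depends only on the number $k$ of 1's in the binary expansion of $n$.*

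**Previous proofs.** There are two proofs in [1]. The first uses MacMahon's formula, Kummer's theorem, and four lemmas on "essential" and "nonessential" positions. The second uses quasisymmetric functions.

Later work gives more streamlined routes. Ehrenborg and Fox [2, §3] show that $\beta_n(S)$ has the parity of the reduced Euler characteristic of an induced subcomplex of the barycentrically subdivided boundary of a $(k-1)$-simplex. Huang [3, Theorem 3.1 and Corollary 3.5] obtains the equivalent count of chains in a Boolean lattice, with analogues for all primes, from Dickson's congruence for multinomial coefficients. The case $k=1$ is also contained in Forcade's earlier theorem on oriented Hamiltonian paths in tournaments [4].

The simplest previous proof of the full theorem that I know is the chain count of [2, 3]. It has four steps.

1. Count the permutations with descent set *contained in* $T$, obtaining a multinomial coefficient.
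2. Recover $\beta_n(S)$ by inclusion–exclusion over $T\subseteq S$.
3. Determine which multinomial coefficients are odd, using Kummer's theorem, Dickson's theorem or the Frobenius map. Identify the corresponding sets $T$ with chains of subsets of $[k]$.
4. Use the fact that distinct powers of 2 have distinct subset sums.

**What is new.** We keep step 4 and replace steps 1–3 by one lemma, proved by exchanging or gluing two rods of equal length. The proof has no inclusion–exclusion, binomial or multinomial coefficients, analysis of carries, or generating functions. It also shows which permutations cancel in pairs. To my knowledge this proof has not appeared before.

Exchanging two consecutive values unless they are neighbours is a standard device in the study of sign-balanced posets, where it reduces linear extensions to domino tableaux. See Ruskey [5], White [6] and Stanley [7], and see Soukup [8] for the contraction of the dominoes. Here we give the pieces lengths, so that the step can be repeated until only the binary expansion of $n$ is left.

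## 2. The proof

Fix $S\subseteq[n-1]$, and let $w=(w_1,\dots,w_r)$ be a list of positive integers with sum $n$. Take rods labelled $1,\dots,r$, where rod $i$ has length $w_i$. A *layout* is a permutation $\sigma\in\mathfrak S_r$, pictured as the rods $\sigma_1,\dots,\sigma_r$ placed end to end along the interval $[0,n]$.

A layout *fits* if the label drops at exactly those joints whose positions lie in $S$:

$$\sigma_t>\sigma_{t+1}\iff w_{\sigma_1}+\dots+w_{\sigma_t}\in S\qquad(1\le t<r).\tag{1}$$

Let $N_S(w)$ be the number of fitting layouts. By definition, $N_S(1,\dots,1)=\beta_n(S)$.

**Lemma.** $N_S(\dots,a,a,\dots)\equiv N_S(\dots,2a,\dots)\pmod 2$, *where the other entries are unchanged.*

*Proof.* Let the two rods of length $a$ have labels $i$ and $i+1$. Every other label compares with $i$ just as it does with $i+1$. Consider a fitting layout.

*If the two rods do not touch, swap them.* No joint moves and no comparison at a joint changes. So the fitting layouts of this kind come in pairs.

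*If they touch, glue them* into one rod of length $2a$ labelled $i$, and lower the labels above $i+1$ by one. The remaining joints keep their positions and comparisons, so we get a fitting layout for $(\dots,2a,\dots)$. Each such layout arises exactly once. Indeed, to undo the gluing we cut rod $i$ at its midpoint $x$ and restore the higher labels. The result fits precisely when the halves are labelled $i+1,\,i$ if $x\in S$, and $i,\,i+1$ if $x\notin S$. ∎

*Proof of the Theorem.* Write $n=w_1+\dots+w_k$ as a sum of distinct powers of 2. Repeatedly splitting entries in half turns $w=(w_1,\dots,w_k)$ into $(1,\dots,1)$, so the Lemma gives

$$\beta_n(S)\equiv N_S(w)\pmod 2.\tag{2}$$

Let $\mathcal P$ be the collection of nonempty proper subsets of $[k]$, and put

$$\mathcal F=\Big\{B\in\mathcal P:\ \sum_{i\in B}w_i\in S\Big\}.$$

By (1), $N_S(w)$ is the number of $\sigma\in\mathfrak S_k$ satisfying

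$$\sigma_t>\sigma_{t+1}\iff\{\sigma_1,\dots,\sigma_t\}\in\mathcal F\qquad(1\le t<k).\tag{3}$$

By uniqueness of binary expansions, the sums $\sum_{i\in B}w_i$ for $B\in\mathcal P$ are distinct elements of $[n-1]$. Hence every family $\mathcal F\subseteq\mathcal P$ comes from the same number of sets $S$, namely $2^{n-1-|\mathcal P|}$. Therefore $\rho(n)$ is the proportion of families $\mathcal F\subseteq\mathcal P$ for which (3) has an odd number of solutions. This depends only on $k$. ∎

## 3. Remarks

Nothing in this section is needed for the proof.

**An explicit involution.** Fix a sequence of merges leading from $(1,\dots,1)$ to $(w_1,\dots,w_k)$. Given a permutation with descent set $S$, glue along this sequence for as long as possible. At the first merge whose two rods do not touch, swap those rods, and then undo the earlier gluings by the rule in the Lemma. If every gluing succeeds, leave the permutation unchanged. This is an involution on the descent class, with exactly $N_S(w)\le k!$ fixed points.

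For example, take $n=4$ and $S=\{2\}$, with merges $(1,1,1,1)\to(2,1,1)\to(2,2)\to(4)$. The involution pairs $1324\leftrightarrow2314$ and $1423\leftrightarrow2413$, and it fixes $3412$.

**The factor $t+1$ of the descent set polynomial.** Congruence (2) gives the known values of $\rho$ for $k\le3$ by hand.

- If $k=1$, there is one layout and it has no joints. So every $\beta_n(S)$ is odd and $\rho(n)=1$.
- If $k=2$, the layout $12$ fits exactly when $w_1\notin S$, and $21$ fits exactly when $w_2\in S$. Adding $w_1$ to $S$, or removing it, changes the parity. So $\rho(n)=1/2$.
- If $k=3$, let $S'$ be the symmetric difference of $S$ and $\{w_1,w_2,w_3\}$. Passing from $S$ to $S'$ reverses the condition at the first joint and preserves the condition at the second. Thus $N_S(w)+N_{S'}(w)$ counts the layouts that satisfy the second condition. These include both or neither of $123,213$, both or neither of $231,321$, and exactly one of $132,312$. The total is odd, so $\rho(n)=1/2$.

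The descent set polynomial $Q_n(t)=\sum_S t^{\beta_n(S)}$ satisfies $Q_n(-1)=2^{n-1}(1-2\rho(n))$. Hence $t+1$ divides $Q_n(t)$ when $k$ is 2 or 3, which recovers [1, Theorem 6.1(i)].

**Tableaux.** Permutations with descent set $S$ are the standard tableaux of a ribbon shape, and fitting layouts are its border-strip tableaux of type $w$. These are the objects in the Murnaghan–Nakayama rule, so (2) is a combinatorial form of the classical congruence $\chi(1)\equiv\chi(g)\pmod 2$, where $\chi$ is a character of $\mathfrak S_n$ and $g$ has 2-power order. Huang [3, §1] raises the question of whether his counts modulo $p$ can be interpreted by operations on standard tableaux of ribbon shape. Swapping and gluing give such an interpretation for $p=2$.
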